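\documentclass{amsart}
\usepackage{amssymb}

\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\Oscr}{\mathcal{O}}
\newcommand{\Tscr}{\mathcal{T}}
\newcommand{\Mscr}{\mathcal{M}}
\newcommand{\g}{\mathfrak{g}}
\newcommand{\s}{\mathfrak{s}}
\newcommand{\eps}{\epsilon}
\newcommand{\git}{/\!\!/}
\newcommand{\rep}{\operatorname{rep}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\ch}{\operatorname{ch}}
\newcommand{\coker}{\operatorname{coker}}

\newtheorem{definition}{Definition}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}

\title{Smooth Order Singularities in All Dimensions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
In \cite{BLV} the central singularities of Cayley-Hamilton smooth orders were studied up to smooth equivalence and counted in dimension $\leq 6$. In this paper we classify them in every dimension. One new reduction step brings each singular quiver setting to a \emph{tight} one, and two tight settings have equivalent singularities if and only if they are related by explicit splittings and twists. The proof rests on a rigidity theorem, which recovers a representation of a connected reductive group from the singularity of its quotient. The number of types that first appear in dimension $d$ is $\exp(d\log d+O(d))$. For $d=3,4,5,6$ it is $1,3,10,48$; the last value corrects the number $53$ given in \cite{BLV}.
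\end{abstract}

\maketitle

\section{Introduction}

Let $A$ be an affine $\C$-algebra with a trace map such that $\tr(1)=n$ and the formal Cayley-Hamilton identity of degree $n$ holds. Following W.~Schelter \cite{Schelter} and C.~Procesi \cite{Procesi}, $A$ is \emph{Cayley-Hamilton smooth} if its scheme of trace preserving $n$-dimensional representations is smooth. It is a \emph{smooth order} if moreover these representations are generically simple. The center of a smooth order may be singular, and its singularities are described by quivers.

A \emph{quiver setting} $(Q,\alpha)$ is a finite quiver with an integer $\alpha_v\geq1$ at each vertex. The group $GL(\alpha)=\prod_v GL_{\alpha_v}$ acts on the space $\rep_\alpha Q$ of $\alpha$-dimensional representations, and the ring
\[ R(Q,\alpha)=\C[\rep_\alpha Q]^{GL(\alpha)} \]
is generated by traces of oriented cycles \cite{LBP}. In a \emph{marked} setting some loops are required to have trace zero. By \cite{LB}, the completed local rings of centers of smooth orders are exactly the completions at the origin of the invariant rings of those marked settings for which $\alpha$ is the dimension vector of a simple representation. The quiver of such a setting is strongly connected.

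Two complete local rings are \emph{smooth equivalent} if they become isomorphic after adjoining power series variables to each. Marking a loop splits off one variable, so the marks do not affect the equivalence class. A \emph{type} is a smooth equivalence class of singular points of centers of smooth orders. The \emph{dimension} of a type is the least central dimension in which it occurs, and $N(d)$ is the number of types of dimension $d$.

R.~Bocklandt, L.~Le Bruyn and G.~Van de Weyer \cite{BLV} simplify a setting by three reduction steps taken from \cite{Bocklandt}. They list the reduced settings of small dimension and separate them by counting cycles and by comparing nearby singularities. Their main theorem gives no types for $d\leq2$, and $1,3,10,53$ types for $d=3,4,5,6$. Different reduced settings can have the same singularity, and \cite{BLV} has no general criterion for this. When all $\alpha_v=1$ the quotient is toric, and one can go further by contracting arrows \cite{AvS,DJ}. For arbitrary $\alpha$ it is known that $N(d)$ is finite \cite{BLV,Domokos}, but we know of no classification beyond dimension six.

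Tight settings, their prime components and twists are combinatorial notions, defined in section~\ref{strategy}. We write $\chi$ for the Euler form of $Q$ and $\ell$ for its number of loops. Our main result is

\begin{theorem}\label{main}
\begin{enumerate}
\item Every type is represented by a tight setting. Every tight setting $(Q,\alpha)$ represents a type, of dimension $1-\chi(\alpha,\alpha)-\ell$.
\item Two tight settings represent the same type if and only if their prime components can be matched in pairs related by sequences of twists.
\item $N(d)=0$ for $d\leq2$, and $N(3)=1$, $N(4)=3$, $N(5)=10$, $N(6)=48$.
\item $\log N(d)=d\log d+O(d)$.
\end{enumerate}
\end{theorem}

The value $N(6)=48$ disagrees with \cite{BLV}. We give the complete enumeration, and the bound $N(6)\leq48$ uses only the elementary steps of section~\ref{strategy}.

The difficult half of (2) comes from Theorem~\ref{rigid}, which says that under three conditions the singularity of $V\git G$ determines $G$ and $V$. The closest earlier result is due to G.~Schwarz \cite[Corollary 1.14, Remark 1.15]{Schwarz2}, building on J.~Kuttler \cite{Kuttler}. Schwarz recovers $(G,V)$ from the variety $V\git G$ when $G^0$ is a torus and the non-principal locus has codimension $\geq2$, and when $V$ contains $[\g,\g]$ and that locus has codimension $\geq4$. For quivers this requires a loop at every vertex of dimension $\geq2$. For connected groups we replace the copy of $[\g,\g]$ by an inequality of Dynkin indices, which holds for all tight settings.

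Section~\ref{strategy} sets up the reduction and section~\ref{recover} proves the rigidity theorem. Section~\ref{unique} applies it to tight settings, section~\ref{count} counts them, and the last section collects the proof of Theorem~\ref{main}.

\section{The strategy}\label{strategy}

From now on settings are unmarked and strongly connected. We put
\[ \chi(\gamma,\beta)=\sum_v\gamma_v\beta_v-\sum_{a:v\to w}\gamma_v\beta_w,\qquad e^+_v=-\chi(\eps_v,\alpha),\qquad e^-_v=-\chi(\alpha,\eps_v), \]
where $\eps_v$ is the unit vector at $v$. Thus $\alpha_v+e_v^+$ is the sum of the dimensions at the heads of the arrows leaving $v$, and $\alpha_v+e^-_v$ is the analogous sum for the arrows entering $v$. Let $\ell_v$ be the number of loops at $v$ and $|\alpha|=\sum\alpha_v$. The number $\delta(Q,\alpha)=\dim R(Q,\alpha)-\ell$ is the dimension of the quotient when all loops are marked.

The first three reduction steps are those of \cite{Bocklandt,BLV}.

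\smallskip
\textbf{Vertex removal.} If $v$ is not the only vertex, $\ell_v=0$ and $\min(e_v^+,e_v^-)\leq0$, delete $v$ and compose the arrows through it. The ring of invariants is unchanged.

\smallskip
\textbf{Small loop removal.} If $\alpha_v=1$ and $\ell_v\geq1$, delete a loop at $v$. One variable splits off.

\smallskip
\textbf{Large loop removal.} If $\alpha_v\geq2$, $\ell_v=1$ and $e_v^+=1$ (resp.\ $e_v^-=1$), delete the loop and replace the only other arrow leaving (resp.\ entering) $v$ by $\alpha_v$ copies. Here $\alpha_v$ variables split off.

\smallskip
The fourth step concerns a path rather than a vertex. A \emph{bottleneck} is a path
\[ p:\quad s=v_0\xrightarrow{a_0}v_1\xrightarrow{a_1}\cdots\xrightarrow{a_r}v_{r+1}=t\qquad(r\geq0,\ s\neq t) \]
with $\alpha_s=\alpha_t=1$ and $\alpha_{v_i}\geq2$ for $1\leq i\leq r$, which is a subpath of every path from $s$ to $t$. In particular $p$ has no repeated vertices.

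\smallskip
\textbf{Bottleneck contraction.} Merge $s$ and $t$ into a vertex $*$ of dimension one, and lower the dimensions at $v_1,\dots,v_r$ by one. Delete $a_0$ and $a_r$, and keep $a_1,\dots,a_{r-1}$. Put $I(s)=I(t)=\{*\}$, $I(v_i)=\{*,v_i\}$ for $1\leq i\leq r$, and $I(w)=\{w\}$ for the other vertices. Replace each arrow $w\to w'$ not on $p$ by one arrow $u\to u'$ for every $(u,u')\in I(w)\times I(w')$. Call the result $(Q',\alpha')$. For $r=0$ and $\alpha=(1,\dots,1)$ this is the contraction of \cite{AvS,DJ}.

\begin{lemma}\label{contract}
There is an isomorphism $R(Q,\alpha)\simeq R(Q',\alpha')$ respecting the origins. If $\alpha$ is the dimension vector of a simple representation, then so is $\alpha'$.
\end{lemma}

\begin{proof}
View $p$ as a semi-invariant polynomial on $V=\rep_\alpha Q$, and let $V_p$ be the set where it is nonzero. For $M\in V_p$ and $1\leq i\leq r$, the space $M_{v_i}$ is the direct sum of the image of $M_s$ and the kernel of the map to $M_t$, both taken along $p$. The arrows of $p$ respect these decompositions. So $M$ can be moved into the affine subspace $V'$ where $a_0$ is the first basis vector, $a_r$ is the first coordinate function, and $a_1,\dots,a_{r-1}$ are block diagonal with first block $1$. (For $r=0$ the condition is $a_0=1$.)

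An element of $GL(\alpha)$ taking one point of $V'$ to another acts by the same scalar at $s$, at $t$ and on the first basis vectors, and is block diagonal at each $v_i$. These elements form the group $GL(\alpha')$. Cutting the remaining matrices into blocks identifies $V'$ with $\rep_{\alpha'}Q'$. Hence
\[ V_p\simeq GL(\alpha)\times^{GL(\alpha')}\rep_{\alpha'}Q'\qquad\text{and}\qquad R(Q',\alpha')=\C[V][p^{-1}]^{GL(\alpha)}. \]

Let $h/p^k$ be invariant, and add an arrow $z:t\to s$ to $Q$. Then $hz^k$ is an invariant of the larger quiver, so it is a polynomial in traces of cycles. The trace of a cycle through $z$ is a product of factors $zq$, with $q$ a path in $Q$ from $s$ to $t$. Each $q$ is divisible by $p$. Therefore $p^k$ divides $h$, and the two rings agree. At the origin of $V'$ all cycles of $Q$ vanish, so the origins correspond.

Finally, a representation is simple if and only if its orbit is closed and its stabilizer consists of scalars. Both properties pass from a point of $V'$, viewed in $V$, to the same point viewed in $\rep_{\alpha'}Q'$.
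\end{proof}

\begin{definition}
A setting is \emph{tight} if
\begin{enumerate}
\item[(T1)] $e_v^\pm\geq1$ for all $v$, and whenever $\ell_v>0$ we have $\alpha_v\geq2$ and $e_v^\pm\geq2$;
\item[(T2)] it is not a single vertex of dimension two with two loops;
\item[(T3)] it has no bottleneck.
\end{enumerate}
\end{definition}

For $\alpha=(1,\dots,1)$ with at least two vertices, this says that $Q$ has no loops and stays strongly connected when any one arrow is deleted. Apart from the loops, this is the tightness of \cite{AvS,DJ} for the weight zero.

\begin{lemma}\label{reduce}
The four steps transform any setting into a tight one, or into one whose invariants form a polynomial ring. They do not increase $\delta$.
\end{lemma}

\begin{proof}
A single vertex with at most one loop has a polynomial ring of invariants, and so has the setting excluded by (T2). In any other case, if (T1) fails then one of the first three steps applies. These steps preserve strong connectivity. If (T1) holds then $\alpha$ is the dimension vector of a simple representation \cite{LBP}, so by Lemma~\ref{contract} contracting a bottleneck also preserves strong connectivity.

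Each step lowers $(|\alpha|,\ell)$ lexicographically, so the process stops. Vertex removal and contraction keep $R$ and do not lower $\ell$. The other two steps remove one loop and at least one variable. So $\delta$ does not increase.
\end{proof}

Next we describe the operations relating different tight settings. Suppose that $Q$ is the union of subquivers $Q'$ and $Q''$ with no common arrow, and let $C$ be the set of their common vertices.

\smallskip
\textbf{Splitting.} If $C$ is one vertex of dimension one and both parts have arrows, replace $Q$ by the two settings $Q'$ and $Q''$. A setting which cannot be split is \emph{prime}. Repeated splitting produces the \emph{prime components}, which are unique (they correspond to the blocks of the graph $\Gamma$ in section~\ref{unique}).

\smallskip
\textbf{Twisting.} A \emph{twist} is one of the following operations.
\begin{enumerate}
\item[(a)] If $C=\{u,u'\}$ with $\alpha_u=\alpha_{u'}=1$, reverse the arrows of $Q''$ and interchange $u$ and $u'$ in $Q''$.
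\item[(b)] If $C=\{v\}$ with $\alpha_v=2$, reverse the arrows of $Q''$.
\item[(c)] Reverse all arrows of $Q$.
\end{enumerate}

\begin{lemma}\label{twist}
The graded ring $R(Q,\alpha)$ is the tensor product of the rings of the prime components, and it is unchanged by twists.
\end{lemma}

\begin{proof}
Modulo scalars, a splitting writes the group as a product and the representation as the corresponding direct sum.

For (a) and (b), transpose the matrices on $Q''$. Then $g\in GL(\alpha)$ acts at a vertex $w$ of $Q''$ by $g'_w=c(g)(g_w^T)^{-1}$, where we are free to insert the scalar $c(g)=\prod_{v\in C}\det g_v$. In case (a) we get $g'_u=g_{u'}$ and $g'_{u'}=g_u$. In case (b) we get $g'_v=Jg_vJ^{-1}$ with $J=\left(\begin{smallmatrix}0&1\\-1&0\end{smallmatrix}\right)$, and we absorb $J$ in the matrices on $Q''$. So the two representation spaces are isomorphic, up to the automorphism of $GL(\alpha)$ which replaces $g_w$ by $g'_w$ at the vertices outside $Q'$. For (c), transpose all matrices.
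\end{proof}

There are no other coincidences, as we prove in section~\ref{unique}:

\begin{theorem}\label{thmunique}
The quotient of a tight setting is singular at the origin. If two tight settings have smooth equivalent singularities, then their prime components can be matched in pairs related by sequences of twists.
\end{theorem}

\section{Recovering the representation}\label{recover}

Let $G$ be a connected reductive group and $V$ a $G$-module. Let $V^s$ be the set of points with closed orbit and trivial stabilizer. By Luna's slice theorem it is the preimage of a smooth open subset $X^s$ of $X=V\git G$, and $V^s\to X^s$ is a $G$-torsor. For a simple ideal $\s$ of $\g$, define $\iota_\s$ by $\tr_V(\xi^2)=\iota_\s\tr_\s((\operatorname{ad}\xi)^2)$ for $\xi\in\s$.

\begin{definition}
The pair $(G,V)$ is \emph{ample} if
\begin{enumerate}
\item[(A1)] $V\setminus V^s$ has codimension $\geq2$;
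\item[(A2)] the set of points with infinite stabilizer has codimension $\geq3$;
\item[(A3)] $\iota_\s>1$ for every simple ideal $\s$ of $\g$.
\end{enumerate}
\end{definition}

\begin{theorem}\label{rigid}
Let $(G_1,V_1)$ and $(G_2,V_2)$ be ample. If the complete local rings of $V_1\git G_1$ and $V_2\git G_2$ at the origin are isomorphic, then there are an isomorphism $\sigma:G_1\to G_2$ and a $\sigma$-equivariant linear isomorphism $V_1\to V_2$.
\end{theorem}

Condition (A3) cannot be dropped: $(SL_{n-1},2n\C^{n-1})$ and $(SL_{n+1},2n\C^{n+1})$ have the same quotient, and satisfy (A1) and (A2) for $n\geq4$ \cite[Example 2.4]{Schwarz2}.

The proof has three parts.
\begin{enumerate}
\item We make the isomorphism algebraic and $\C^*$-equivariant.
\item We compare the two resulting presentations of the tangent bundle on a projective space. Bogomolov's inequality gives two opposite inequalities.
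\item The case of equality extends the $G_2$-torsor over all of $V_1$.
\end{enumerate}

Adding trivial summands changes neither ampleness nor the conclusion, so we assume $\dim V_i^{G_i}\geq3$. An open set is \emph{big} if its complement has codimension $\geq2$. We use the following facts about smooth varieties.

\begin{enumerate}
\item[(F1)] The cokernel of an injective map of vector bundles is torsion free if it is locally free in codimension one. It is reflexive if it is locally free in codimension two. (Apply the Auslander-Buchsbaum formula.)
\item[(F2)] Let $G\subset GL(M)$ be reductive. A $G$-torsor on a big open set extends uniquely to the locus where the reflexive extension of the bundle associated to $M$ is locally free. The complement of this locus has codimension $\geq3$. (A reduction of structure group is a section of a bundle with affine fiber $GL(M)/G$, so it extends.)
\item[(F3)] For a coherent sheaf on $\PP^m$, $m\geq2$, identify $\ch_2$ with a rational number. A slope semistable torsion free sheaf of rank $r$ and slope $\mu$ has $2\ch_2\leq r\mu^2$ \cite[Theorem 7.3.1]{HL}. If it is reflexive and equality holds, then it is an extension of projectively flat bundles of slope $\mu$ \cite[Theorem IV.4.1]{Nakayama}, hence isomorphic to $\Oscr(\mu)^r$.
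\end{enumerate}

The lifting of vector fields in the next proof is due to Schwarz, see \cite{Schwarz1}.

\begin{lemma}\label{grading}
There are an integer $N\geq1$, a linear action of $\C^*$ on $V_2$ commuting with $G_2$, and a $\C^*$-equivariant isomorphism $V_1\git G_1\simeq V_2\git G_2$, where $t$ acts on $V_1$ as $t^N$.
\end{lemma}

\begin{proof}
Write $R_i=\C[V_i]^{G_i}$, and let $\hat R$ be their common completion. By (A2) and (F1), the sheaf $\Tscr=\coker(\g_2\otimes\Oscr\to V_2\otimes\Oscr)$ on $V_2$ is reflexive. A derivation of $R_2$ gives an invariant section of $\Tscr$ over $V_2^s$, which extends to $V_2$ by (A1). Since $G_2$ is reductive, it lifts to an invariant vector field. As $\operatorname{Der}\hat R=\hat R\otimes\operatorname{Der}R_2$, the Euler derivation $\partial$ of $R_1$ lifts to an invariant derivation $D$ of $\C[[V_2]]$. Its value at the origin is a fixed vector killed by all invariant linear forms, so it is zero.

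Replace $D$ by its semisimple part, formed compatibly on all jet spaces. This is still an invariant derivation, and it still lifts $\partial$ because $\partial$ is semisimple on jets. Choose a complement to $\mathfrak m^2$ in the maximal ideal $\mathfrak m$ of $\C[[V_2]]$ which is stable under $G_2$ and $D$. This gives an equivariant change of coordinates after which $D$ is linear and diagonalizable.

Now $R_2$ is generated by finitely many eigenvectors of $\partial$ with positive integer eigenvalues. Hence $R_2$, like $R_1$, is the sum of the eigenspaces of $\partial$ in $\hat R$, and $R_1=R_2$. Apply a $\Q$-linear projection $\C\to\Q$ to the eigenvalues of $D$. This does not change the action on $R_2$, and a multiple $ND$ then generates an action of $\C^*$.
\end{proof}

Call the common quotient $X$, and put $X^\circ=X_1^s\cap X_2^s$ and $\hat G_i=G_i\times\C^*$. A divisor in $X\setminus X_i^s$ would pull back to a divisor in $V_i\setminus V_i^s$, so $X^\circ$ is big in $X$. Since $V_i^s\to X_i^s$ is flat, the preimage $V_i^\circ$ of $X^\circ$ is big in $V_i$.

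A $\hat G_i$-module $M$ defines a $\C^*$-equivariant bundle $(V_i^\circ\times M)/G_i$ on $X^\circ$. As $V_i^\circ$ is big, every equivariant line bundle on $X^\circ$ comes from a unique character of $\hat G_i$. Let $\deg_i$ of the bundle be the weight of this character on the factor $\C^*$.

The homomorphisms $\deg_1$ and $\deg_2$ agree on the characters of $\C^*$. So their difference is the pairing with a rational central cocharacter of $G_2$. We may replace $t$ by a power of $t$ on both sides, and we may modify the action on $V_2$ by a central cocharacter. In this way we arrange that
\[ \deg_1=\deg_2=:\deg. \]
Invariant sections of a line bundle are homogeneous polynomials on $V_1$. Therefore
\begin{equation}\label{positive}
\text{a nonconstant $\hat G_2$-semi-invariant on $V_2$ has positive degree.}
\end{equation}

The weights of $\C^*$ on $V_2$ need not be positive, and the next lemma compensates for this. Let $\kappa(t)=(\lambda(t),t)$ be a cocharacter of $\hat G_i$. It grades $V_i=\bigoplus V_i^m$ and $\g_i=\bigoplus\g_i^m$. Let $L$ be the centralizer of $\lambda$ in $G_i$, and let $U$ be the unipotent subgroup with Lie algebra $\g_i^{>0}$.

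\begin{lemma}\label{slice}
After replacing $t$ by a power, there are, for $i=1,2$, a cocharacter $\kappa_i=(\lambda_i,\mathrm{id})$ with $\lambda_i$ in $[G_i,G_i]$ and a point $x_i\in V_i^0$ such that
\[ G_i\times^{H_i}W_i\longrightarrow V_i,\qquad W_i=x_i+V_i^{>0},\quad H_i=L_{x_i}U, \]
is an open immersion. For $i=1$ we can take $\lambda_1$ trivial and $W_1=V_1$.
\end{lemma}

\begin{proof}
The case $i=1$ is clear, so let $i=2$ and drop the index. Linearize the action of $K=[G,G]\times\C^*$ by the character $t^{-1}$. By \eqref{positive} every point is unstable.

We use the Kempf-Hesselink stratification \cite{Kempf}, in the affine form of \cite[\S2]{Hoskins}. Each unstable point has optimal cocharacters, and these all define the same parabolic subgroup. The points with a given optimal cocharacter $\kappa$ form a set $Y=Y_0+V^{>0}$, with $Y_0$ open in $V^0$. Finitely many sets $KY$ cover the unstable locus.

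Take the dense stratum. After replacing $t$ by a power, $\kappa=(\lambda,\mathrm{id})$. The center of $G$ commutes with $K$, so $Y$ is stable under $P=LU$. By uniqueness of the parabolic subgroup, $G\times^PY\to V$ is injective. It is also dominant, so it is an open immersion by Zariski's main theorem.

Suppose that $L$ has no dense orbit in $V^0$. By Rosenlicht's theorem there are infinitely many $L$-stable prime divisors in $V^0$, so one of them, $\Delta$, meets $Y_0$. The closure of $G\cdot((\Delta\cap Y_0)+V^{>0})$ is the zero set of a nonconstant $\hat G$-semi-invariant. This function is nonzero on $Y_0\setminus\Delta$, which is fixed by $\kappa$. So its degree is zero, contradicting \eqref{positive}. Hence $L$ has a dense orbit, necessarily inside $Y_0$, and we take $x_2$ in it.
\end{proof}

In particular $G_i\times W_i\to V_i$ is smooth. So $W_i^\circ=W_i\cap V_i^\circ$ is big in $W_i$, and $W_i^\circ\to X^\circ$ is smooth. With $x_i$ as origin, $\kappa_i$ acts on $W_i$ with positive weights $w_1,\dots,w_n$. Here $n\geq3$, since $V_i^{G_i}\subset V_i^{>0}$. The map
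\[ \varphi:\C^n\to W_i,\qquad y\mapsto x_i+(y_1^{w_1},\dots,y_n^{w_n}) \]
is finite and flat, and $\varphi(ty)=\kappa_i(t)\varphi(y)$. Pulling back by $\varphi$, a $\kappa_i$-equivariant sheaf on $W_i$ gives a sheaf on $\PP_i=\PP^{n-1}$.

Given an equivariant bundle $\Mscr$ on $X^\circ$, pull it back to $W_i^\circ$ and extend it reflexively. We obtain reflexive sheaves $\Mscr_{W_i}$ on $W_i$ and $\Mscr_{\PP_i}$ on $\PP_i$. If $\Mscr$ comes from a $\hat G_i$-module $M$, then $\Mscr_{\PP_i}=\bigoplus\Oscr(\rho)$, where $\rho$ runs through the weights of $\kappa_i$ on $M$. In particular, degrees of line bundles are preserved, both for $i=1$ and for $i=2$.

\begin{lemma}\label{slopes}
Let $\{i,j\}=\{1,2\}$, and let $\Mscr$ come from a $\hat G_j$-module on which $\kappa_j$ has weights $\rho_1\geq\dots\geq\rho_r$. Then
\[ 2\ch_2(\Mscr_{\PP_i})\leq\rho_1^2+\dots+\rho_r^2. \]
If equality holds, then $\Mscr_{W_i}$ is locally free.
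\end{lemma}

\begin{proof}
Let $F$ be a step of the Harder-Narasimhan filtration of $\Mscr_{\PP_i}$, of rank $k$. We first show that it comes from $X^\circ$.

The filtration is stable under the Galois group of $\varphi$, so $F$ comes from a saturated $\kappa_i$-stable subsheaf $F_W\subset\Mscr_{W_i}$. These subsheaves form the Harder-Narasimhan filtration of $\Mscr_{W_i}$ among $\kappa_i$-stable subsheaves, the degree being the weight of the determinant. By uniqueness they are stable under $L_{x_i}$, which commutes with $\kappa_i$.

An element $\xi\in\g_i^m$ with $m>0$ acts on $\Mscr_{W_i}$ as a differential operator which lowers the degree of sections by $m$. It induces an $\Oscr$-linear map $F_W\to\Mscr_{W_i}/F_W$, hence a map $F\to(\Mscr_{\PP_i}/F)(-m)$. This map is zero, because all slopes of the source exceed all slopes of the target.

So $F_W$ is stable under $H_i$. By Lemma~\ref{slice} it defines an equivariant subsheaf on a dense open subset of $V_i^\circ$. Saturating and descending, we get a subsheaf of $\Mscr$ of rank $k$ and degree $\deg F$. On $\PP_j$ this becomes a subsheaf of $\bigoplus\Oscr(\rho_a)$, so $\deg F\leq\rho_1+\dots+\rho_k$. Equality holds for $k=r$.

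Thus the Harder-Narasimhan slopes $\mu_1\geq\dots\geq\mu_r$, counted with multiplicity, are majorized by the $\rho_a$. By (F3) and convexity,
\[ 2\ch_2(\Mscr_{\PP_i})\leq\sum\mu_a^2\leq\sum\rho_a^2. \]

Suppose equality holds. Passing to the double dual preserves semistability, and it raises $\ch_2$ unless it changes the sheaf only in codimension $\geq3$. So by (F3) each Harder-Narasimhan quotient is a sum of line bundles outside a set of codimension $\geq3$. On the complement of such a set, $H^1$ of every line bundle vanishes, so the filtration splits there. Being reflexive, $\Mscr_{\PP_i}$ is a sum of line bundles. Hence $\varphi^*\Mscr_{W_i}$ is free, and $\Mscr_{W_i}$ is locally free by faithful flatness.
\end{proof}

Let $q_i$ be the sum of the squares of the weights of $\kappa_i$ on $V_i$, minus the same sum for $\g_i$.

\begin{lemma}\label{compare}
For $\{i,j\}=\{1,2\}$ we have $q_i\leq q_j$. If equality holds, then $\s_{W_i}$ is locally free for every simple ideal $\s$ of $\g_j$.
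\end{lemma}

\begin{proof}
Put $W=W_i$. By (F2), the $G_j$-torsor $E=W^\circ\times_{X^\circ}V_j^\circ$ extends $\kappa_i$-equivariantly to an open set $W'\subset W$ with complement of codimension $\geq3$. The equivariant map $x:E\to V_j$ extends as well. On $W'$ consider
\[ \Tscr_i=\coker(\g_i\otimes\Oscr\to V_i\otimes\Oscr),\qquad\Tscr_j=\coker(\g_j(E)\to V_j(E)), \]
where the maps are the infinitesimal actions, at the point of $W$ and at $x$ respectively. Over $W^\circ$ both sheaves are the pull-back of the tangent bundle of $X^\circ$. Both are torsion free by (F1).

The differentials of $W\subset V_i$ and of $x$ give maps from the tangent bundle of $W'$ to $\Tscr_i$ and to $\Tscr_j$, which agree over $W^\circ$. The first is surjective because $G_i\times W\to V_i$ is smooth. So we obtain an injection
\begin{equation}\label{inject}
\Tscr_i\hookrightarrow\Tscr_j
\end{equation}
with cokernel supported in codimension $\geq2$. Pass to $\PP_i$, where removing a set of codimension $\geq3$ does not affect $\ch_2$. Then
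\[ q_i=2\ch_2(\Tscr_i)\leq2\ch_2(\Tscr_j). \]

The quadratic form $\tr_{V_j}(\xi^2)-\tr_{\g_j}(\xi^2)$ on the Lie algebra of $\hat G_j$ is invariant. It therefore equals
\[ q_0(\xi)+\sum_\s(\iota_\s-1)\tr_\s(\xi^2), \]
where $q_0$ is a quadratic polynomial in the characters of $\hat G_j$. A character $\psi$ gives a line bundle of degree $\langle\psi,\kappa_j\rangle$ on $\PP_i$. Taking characteristic classes of the $\hat G_j$-torsor on $\PP_i$ defined by $E$, and using (A3) and Lemma~\ref{slopes}, we find
\[ 2\ch_2(\Tscr_j)=q_0(\kappa_j)+\sum_\s(\iota_\s-1)\,2\ch_2(\s_{\PP_i})\leq q_0(\kappa_j)+\sum_\s(\iota_\s-1)\tr_\s(\kappa_j^2)=q_j. \]
All coefficients $\iota_\s-1$ are positive, so $q_i=q_j$ forces equality in Lemma~\ref{slopes} for every $\s$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{rigid}]
Applying Lemma~\ref{compare} in both directions gives $q_1=q_2$. Since $W_1=V_1$, the adjoint bundle of the $G_2$-torsor $E=V_1^\circ\times_{X^\circ}V_2^\circ$ extends to a vector bundle on $V_1$. The line bundles associated to characters extend too.

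Let $Z$ be the finite kernel of the isogeny $G_2\to G_2^{ad}\times G_2/[G_2,G_2]$. By (F2), $E/Z$ extends to a torsor over $V_1$. By purity of the branch locus, $E\to E/Z$ extends to a finite \'etale cover $\bar E$ of this torsor. Then $E$ is big in the smooth affine variety $\bar E$, so the actions of $G_1$ and $G_2$ and the map $x:E\to V_2$ extend to $\bar E$. The map $G_2\times\bar E\to\bar E\times_{V_1}\bar E$ is an isomorphism on big open subsets, hence an isomorphism. Thus $\bar E$ is a $G_2$-torsor over $V_1$.

The injection \eqref{inject} is now defined on all of $V_1$, and it is $G_1$-equivariant. Its source is reflexive by (A2) and (F1), and its target is torsion free. So it is an isomorphism.

Choose $z\in\bar E$ over the origin. The action of $G_1$ on the fiber through $z$ defines a homomorphism $\sigma:G_1\to G_2$ whose image fixes $v=x(z)$. Taking fibers of \eqref{inject} at the origin, we get a $\sigma$-equivariant isomorphism
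\[ V_1\simeq V_2/\g_2v. \]
In particular $\dim V_1\leq\dim V_2$. The hypotheses of the theorem are symmetric, so the whole argument with the indices exchanged gives the opposite inequality. Hence $\g_2v=0$ and $V_1\simeq V_2$. As $G_1$ acts faithfully, $\sigma$ is injective. As $\dim G_i=\dim V_i-\dim X$ and $G_2$ is connected, $\sigma$ is surjective.
\end{proof}

\section{Uniqueness of the tight setting}\label{unique}

In this section $G=GL(\alpha)/\C^*$ and $V=\rep_\alpha Q$, so that $V^s$ is the set of simple representations. We check that tight settings are ample, and then we read off the setting from the weights of $V$.

For $\gamma+\beta=\alpha$, let $V_\gamma$ be the closed set of representations having a subrepresentation of dimension vector $\gamma$. It is the image of a vector bundle over a product of Grassmannians, and counting dimensions gives
\begin{equation}\label{codim}
\operatorname{codim}V_\gamma\geq-\chi(\gamma,\beta).
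\end{equation}

\begin{lemma}\label{full}
Assume (T1) and (T2). Let $\gamma$ be the dimension vector of a simple representation, with $\beta=\alpha-\gamma\geq0$ nonzero and $-\chi(\gamma,\beta)\leq1$. Then $\beta_s=0$ for some vertex $s$.
\end{lemma}

\begin{proof}
If $\gamma=\eps_v$, then $-\chi(\gamma,\beta)=e_v^++1-\ell_v$. For $\ell_v\leq1$ this is at least $2$ by (T1). For $\ell_v\geq2$ it is $(\ell_v-1)(\alpha_v-1)$ plus a positive contribution from each other arrow leaving $v$, so it is at least $2$ by (T2). Hence $|\gamma|\geq2$.

A simple representation of dimension $\geq2$ is spanned by the images of its arrows. So $g_v=-\chi(\gamma,\eps_v)\geq0$ for all $v$. We have
\[ \sum\beta_vg_v=-\chi(\gamma,\beta)\leq1,\qquad\sum\alpha_vg_v=-\chi(\gamma,\alpha)=\sum\gamma_ve_v^+\geq2. \]
Suppose that all $\beta_v>0$. Then there is a vertex $u$ with $g_u=\beta_u=1$, and $g_v=0$ for $v\neq u$. The second relation becomes $\sum\gamma_ve_v^+=\gamma_u+1$, so $\gamma_u\geq1$ and
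\[ \gamma_u(e_u^+-1)+\sum_{v\neq u}\gamma_ve_v^+=1. \]
No arrow leaves the support of $\gamma$, because its head would have $g_v>0$. So $\gamma_v\geq1$ for all $v$.

If $u$ is the only vertex, then $\gamma_u=1$, contradicting $|\gamma|\geq2$. Otherwise there is exactly one other vertex $v$, and $\gamma_v=e_v^+=e_u^+=1$. By (T1) there are no loops. From $g_v=0$ we see that there is exactly one arrow $u\to v$ and that $\gamma_u=1$. Then $\alpha_u=2$ and $e_v^-=2-\alpha_v\leq0$, contradicting (T1).
\end{proof}

\begin{proposition}\label{ample}
If $(Q,\alpha)$ is tight, then $(G,V)$ is ample.
\end{proposition}

\begin{proof}
(A1). Let $D$ be a component of $V\setminus V^s$ of codimension $\leq1$. Choose $M\in D$ outside all the $V_\gamma$ which do not contain $D$. Let $M'$ be a simple subrepresentation of $M$, and $M''$ a simple quotient of $M/M'$. By \eqref{codim} and Lemma~\ref{full}, $M'_s=M_s$ for some $s$. The same argument for the opposite quiver gives $M''_t=M_t$ for some $t$, whence $M'_t=0$. So $s\neq t$, and every path from $s$ to $t$ vanishes on $D$.

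Cut any path into \emph{pieces} at its interior vertices of dimension one. The path vanishes at a representation if and only if one of its pieces does. Let $q$ be a shortest path from $s$ to $t$. Since $D$ is irreducible, one piece $p$ of $q$ vanishes on $D$.

The matrix entries of $p$ are irreducible polynomials. Indeed, they are multilinear in the arrows, so a factorization would separate two consecutive arrows. But as a bilinear form in these two arrows, an entry has rank equal to the dimension of the vertex between them, which is at least two. Different entries are not proportional. So $p$ has only one entry, it joins vertices $s',t'$ of dimension one, and $D=\{p=0\}$.

Put $c_a=1$ for the arrows on $p$ and $c_a=2$ for the others. Define a representation $M_0$, using only the first two coordinates at the vertices of dimension $\geq2$. According as an arrow $a$ enters, stays in, or leaves the set of these vertices, it acts by
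\[ \begin{pmatrix}1\\c_a\end{pmatrix},\qquad\begin{pmatrix}1&0\\0&c_a\end{pmatrix},\qquad\begin{pmatrix}1&-c_a\end{pmatrix}. \]
An arrow between vertices of dimension one acts by $1-c_a$. A piece with both ends of dimension one then has the value $1-\prod c_a$, and all other pieces are nonzero. So $p$ is the only piece which vanishes at $M_0$, and $M_0\in D$.

By (T3) some path from $s'$ to $t'$ does not contain $p$. Substituting it for $p$ in $q$, we get a path from $s$ to $t$ which is nonzero at $M_0$. This is a contradiction.

(A2). We use the estimate familiar from Kac's fundamental region \cite{Kac}. For $0\leq\gamma\leq\alpha$ with $\gamma\neq0,\alpha$, put $\beta=\alpha-\gamma$ and $\tau_v=\gamma_v/\alpha_v$. Expanding both sides shows that
\[ n(\gamma):=-\chi(\gamma,\beta)-\chi(\beta,\gamma)=\sum_{a:v\to w}\alpha_v\alpha_w(\tau_v-\tau_w)^2+\sum_v\frac{\gamma_v\beta_v}{\alpha_v}(e_v^++e_v^-). \]
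We claim that $n(\gamma)\geq3$. Call $v$ \emph{mixed} if $0<\tau_v<1$. A mixed vertex contributes at least $(e_v^++e_v^-)/2\geq1$ to the second sum.

If no vertex is mixed, then $V_\gamma$ and $V_\beta$ are linear subspaces whose codimensions add up to $n(\gamma)$. So $n(\gamma)\geq4$ by (A1).

Suppose that $\tau$ is constant and $n(\gamma)\leq2$. With one vertex we have $n(\gamma)=2(\ell-1)\gamma\beta$, which contradicts (T1) or (T2). Otherwise there are two vertices, both of dimension two and with $e_v^\pm=1$. This is impossible by parity.

Suppose finally that $\tau$ is not constant, some vertex $v$ is mixed, and $n(\gamma)\leq2$. The first sum is positive. So $v$ is the only mixed vertex and $e_v^++e_v^-<4$, and by (T1) there is no loop at $v$. An arrow joining $v$ and $w$ contributes at least $\alpha_w/\alpha_v$. The arrows at $v$ together contribute at least $(2\alpha_v+e_v^++e_v^-)/\alpha_v>2$. This proves the claim.

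A representation with infinite stabilizer has an endomorphism $f\neq0,1$ with $f^2=f$ or $f^2=0$. Let $\gamma$ be the rank vector of $f$. In both cases the representations commuting with $f$ form a subspace of codimension $\sum_{a:v\to w}(\gamma_v\beta_w+\beta_v\gamma_w)$, and the conjugacy class of $f$ has dimension $2\sum\gamma_v\beta_v$. There are finitely many such classes, and each sweeps out a set of codimension at least $n(\gamma)\geq3$.

(A3). For $\s=\mathfrak{sl}_{\alpha_v}$ we have $\iota_\s=(2\alpha_v+e_v^++e_v^-)/2\alpha_v>1$.
\end{proof}

Define a colored directed graph $\Gamma=\Gamma(Q,\alpha)$ with vertices $(v,i)$, $1\leq i\leq\alpha_v$. It has a red arc $(v,i)\to(v,j)$ whenever $i\neq j$. For each arrow $v\to w$ it has a black arc $(v,i)\to(w,j)$ whenever $(v,i)\neq(w,j)$. To an arc $x\to y$ attach the character $\eps_y-\eps_x$ of the diagonal torus of $G$. The red arcs give the roots of $G$, and the black arcs give the nonzero weights of $V$ with their multiplicities. The blocks of $\Gamma$ are the graphs of the prime components.

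We need Whitney's theorem \cite{Whitney}: a bijection between the edge sets of two $2$-connected graphs which preserves cycles is induced by an isomorphism, after a sequence of switchings. A \emph{switching} divides the edges into two subgraphs with exactly two common vertices, and interchanges these vertices in one of them. The directed version is studied in \cite{Thomassen}, and Nagaoka \cite{Nagaoka} applies Whitney's theorem in a similar way to hypertoric varieties.

\begin{lemma}\label{whitney}
Let $(Q_1,\alpha_1)$ and $(Q_2,\alpha_2)$ be prime settings without loops at vertices of dimension one. Suppose that a bijection between the arcs of $\Gamma_1$ and $\Gamma_2$ preserves the colors and the linear relations among the attached characters. Then the settings are related by twists.
\end{lemma}

\begin{proof}
The minimal dependent sets of arcs are the cycles of the underlying graph, so Whitney's theorem applies. In each switching we also reverse the arcs on the switched side. This preserves the linear relations, as one sees by applying $\eps_z\mapsto\eps_x+\eps_y-\eps_z$ on that side, where $x,y$ are the common vertices.

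We claim that such a switching of $\Gamma(Q,\alpha)$ is induced by a twist or is trivial. Arcs between $x$ and $y$ are unaffected, whichever side they are on. If one side has no further vertices, the switching is trivial or reverses all arcs.

Otherwise $\Gamma\setminus\{x,y\}$ is disconnected. Then $Q$ is disconnected by removing the vertices all of whose copies lie in $\{x,y\}$. Since $Q$ is prime, either $x$ and $y$ are vertices of dimension one, or they are the two copies of a vertex of dimension two. The red arcs keep the copies of any other vertex on one side. So the switching is a twist of kind (a) or (b), and the claim follows.

After twisting we may therefore assume that the bijection is induced by an isomorphism of undirected graphs. Each cycle carries a single linear relation, so along it all directions are preserved or all are reversed. Any two arcs lie on a common cycle. Hence, after a twist (c) if necessary, we have an isomorphism of colored directed graphs. The red components recover the vertices of the quiver and their dimensions, and the black arcs recover the arrows.
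\end{proof}

\begin{proof}[Proof of Theorem~\ref{thmunique}]
The pair $(\{1\},\C^m)$ is ample, and a tight setting has $G\neq\{1\}$. By Proposition~\ref{ample} and Theorem~\ref{rigid}, its quotient is singular at the origin.

If two tight settings are smooth equivalent, the same results give an isomorphism $(G_1,V_1\oplus\C^k)\simeq(G_2,V_2\oplus\C^l)$. We may assume that it respects the diagonal tori. It then matches the roots and the nonzero weights, so it gives a bijection of arcs preserving colors and linear relations. This bijection preserves cycles, hence blocks. Now apply Lemma~\ref{whitney} to each block.
\end{proof}

\section{Counting singularities}\label{count}

By Lemma~\ref{twist} and Theorem~\ref{thmunique}, it remains to count tight settings up to twists of their prime components. Let such a setting have $k$ vertices and $m$ arrows, and put $d=\delta(Q,\alpha)$. The generic stabilizer in $G$ is trivial, so $d=1-\chi(\alpha,\alpha)-\ell$. For either sign this reads
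\begin{equation}\label{sum}
d-1=\sum_v(\alpha_ve_v^\pm-\ell_v).
\end{equation}
By (T1) the term of $v$ is at least $\alpha_v$. If $k\geq2$ and $\ell_v>0$, it is at least $2\alpha_v-1$.

The four settings in the next lemma are those called A, B, C and D in \cite{BLV}.

\begin{lemma}\label{nontoric}
A setting with (T1), (T2), $d\leq6$ and $\alpha\neq(1,\dots,1)$ consists of a vertex of dimension two with $l\leq3$ loops, joined by $2$-cycles to $3-l$ vertices of dimension one. These four settings are tight, have $d=6$, and are pairwise inequivalent.
\end{lemma}

\begin{proof}
For one vertex $d=(\ell-1)(\alpha^2-1)$, which gives the case $l=3$. So let $k\geq2$.

Suppose that $\alpha_v\geq3$. By \eqref{sum} there are no loops and $\sum_{w\neq v}\alpha_w\leq2$. Counting the arrows into $v$ gives $\sum_{w\neq v}\alpha_we_w^+\geq\alpha_v(\alpha_v+1)-4\geq8$, which is too large.

Suppose that two vertices have dimension two. If there is no other vertex, all $e_v^\pm$ are even and both terms of \eqref{sum} are at least $3$. So there is a third vertex $z$, and then $\alpha=(2,2,1)$, there are no loops, and all $e_v^\pm=1$. By parity both vertices of dimension two send an arrow to $z$. This gives $e_z^-\geq3$, a contradiction.

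So there is one vertex $v$ of dimension two, with $l$ loops, $b$ other incoming arrows and $b'$ other outgoing arrows. By (T1), $b,b'\geq\max(3-l,1)$. Let $c$ be the number of arrows not meeting $v$. Take the plus sign in \eqref{sum}. The term of $v$ is $2b'+3l-4$. The other terms add up to $2b+c-(k-1)$, which is at least $k-1$ and hence at least $b+c/2$. So $d-1\geq5$, and equality forces $l\leq2$, $c=0$ and $b=b'=k-1=3-l$.

A path joining two vertices of dimension one can make a detour through a loop or through the third such vertex, so there is no bottleneck. The four settings are prime and have different numbers of vertices.
\end{proof}

\begin{proposition}\label{low}
There are no tight settings with $d\leq2$. For $3\leq d\leq6$ the numbers of classes, sorted by underlying simple graph when the setting is prime and $\alpha=(1,\dots,1)$, are
\[
\begin{array}{l|cccc}
d&3&4&5&6\\\hline
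\text{two vertices}&1&1&2&2\\
\text{triangle}&&2&4&12\\
\text{$4$-cycle}&&&2&3\\
\text{$5$-cycle}&&&&2\\
\text{$K_4$ minus an edge}&&&&5\\
K_4&&&2&11\\
\text{other graphs on five vertices}&&&&8\\
\text{not prime}&&&&1\\
\alpha\neq(1,\dots,1)&&&&4\\\hline
\text{total}&1&3&10&48
\end{array}
\]
\end{proposition}

\begin{proof}
By Lemma~\ref{nontoric} we may take $\alpha=(1,\dots,1)$. Tightness means that there are no loops and that at least two arrows leave every proper nonempty set of vertices. Thus $m=d+k-1\geq2k$, so $2\leq k\leq d-1$. The prime components are tight and $d$ is additive, so the only case which is not prime has two components with $d=3$. From now on the setting is prime. We write $u\Rightarrow w$ for two parallel arrows.

\smallskip\noindent
\textbf{Two vertices.} The classes are the pairs $a\geq b\geq2$ with $a+b=d+1$.

\smallskip\noindent
\textbf{Cycles.} Let side $i$ have $a_i$ clockwise and $b_i$ counterclockwise arrows. Twists permute the pairs $(a_i,b_i)$ arbitrarily, and reversal exchanges $a$ and $b$. The setting is tight if and only if $a_i+b_j\geq2$ for all $i\neq j$. If some entry vanishes we may assume $b_1=0$, and then $a_i\geq2$ for $i\neq1$. So there are three families, disjoint in our range:
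\begin{enumerate}
\item[I.] all $a_i\geq2$;
\item[II.] all $a_i,b_i\geq1$;
\item[III.] $(a_1,b_1)=(1,0)$, and $a_i\geq2$, $b_i\geq1$ for $i\neq1$.
\end{enumerate}
For $m-2k=0,1,2$, family I has $1,2,6$ classes and family II has $1,1,4$. Family III needs $m\geq3k-2$. It occurs only for $k=3$, with one class for $m=7$ and two for $m=8$.

\smallskip\noindent
\textbf{$K_4$ minus an edge.} Let $u,w$ be the vertices with three neighbors. Each other vertex meets at least four arrows. So it meets exactly four, $m=9$, and there is a single arrow between $u$ and $w$, say $u\to w$.

Each of the two branches from $u$ to $w$ has sides $(a_1,b_1)$ and $(a_2,b_2)$, where $a_i$ counts the arrows directed towards $w$, and $a_1+b_2=a_2+b_1=2$. A twist exchanges the two sides. Up to this, a branch is determined by $(\min a_i,\min b_i)$, which is $(2,0)$, $(1,0)$, $(1,1)$, $(0,1)$ or $(0,2)$. The setting is tight if and only if the two vectors add up to at least $(1,2)$. So we can pair $(0,2)$ with $(2,0)$, $(1,0)$ or $(1,1)$, or pair $(1,1)$ with $(1,1)$ or $(0,1)$. This gives five classes.

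\smallskip\noindent
\textbf{$K_4$.} The only nontrivial twist is reversal. It is enough that all in-degrees and out-degrees are at least two. Indeed, a set of two vertices with only one outgoing arrow would then force three arrows inside it and three inside its complement, so $m\geq10$. The $m-6$ extra edges must meet every vertex.

For $m=8$ the edges $12$ and $34$ are doubled. Either both are $2$-cycles and the rest is an oriented $4$-cycle, or $1\Rightarrow2$ and everything else is forced. This gives two classes. For $m=9$ there are three cases.

\emph{The three edges at one vertex are doubled.} The opposite triangle is cyclic or transitive, and it determines the rest. This gives two classes.

\emph{The edge $12$ is tripled and $34$ is doubled.} If $3\Rightarrow4$, the single edges are forced and the triple edge splits as $2+1$. Otherwise $3$ and $4$ are the middle vertices of two paths between $1$ and $2$. If these paths are opposite, the triple edge splits as $2+1$. If both go from $1$ to $2$, there are two or three arrows $2\to1$. This gives four classes.

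\emph{The edges $12$, $23$, $34$ are doubled.} After reversal we have $1\to4$. The remaining symmetry is $i\mapsto5-i$ combined with reversal. The directions of $13$ and $24$ determine the edges $12$ and $34$. If $1\to3$ and $2\to4$, then $3\Rightarrow2$. If $1\to3$ and $4\to2$, then $23$ is a $2$-cycle or $3\Rightarrow2$; the case $3\to1$, $2\to4$ is symmetric to this one. If $3\to1$ and $4\to2$, then $23$ is a $2$-cycle or $2\Rightarrow3$. This gives five classes.

\smallskip\noindent
\textbf{Five vertices.} All in-degrees and out-degrees equal two, and tightness means that there is no triple edge. If there is no double edge we have $K_5$, whose balanced orientation is unique up to isomorphism.

Suppose that a vertex $e$ is doubly joined to $c$ and $d$. Counting degrees, the other vertices $a,b$ are doubly joined, and $c,d$ are not adjacent. Apart from the $5$-cycle, this leaves the graph in which $a$ and $b$ are each joined once to $c$ and to $d$. Either $c\Rightarrow e\Rightarrow d$ and everything is forced, or $ce$ and $ed$ are $2$-cycles and $ab$ is a $2$-cycle or a parallel pair. These three classes have different numbers of $2$-cycles.

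In the remaining case there are double edges but no two meet. The graph is then a wheel with hub $0$ and rim $1234$, with $12$ and $34$ doubled. If both are $2$-cycles, the triangles $023$ and $041$ are oriented cyclically, and the two arrows leaving $0$ end at adjacent or at nonadjacent vertices. Otherwise we may assume $1\Rightarrow2$. Then $34$ is a $2$-cycle or $3\Rightarrow4$, and the rest is forced. This gives four classes, and $1+3+4=8$ in all.
\end{proof}

The paper \cite{BLV} counts reduced settings, which may have bottlenecks. This does not account for the difference between $48$ and $53$. A direct check, not used elsewhere, finds ten reduced settings of dimension six with a bottleneck, up to reversal: seven on four vertices and three on five. Nine of them contract to settings in our table. The tenth acquires a loop and gives a type of dimension five, so including it would give $49$. We have not seen the list in the long version of \cite{BLV}, and cannot say which of its entries coincide.

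\begin{proposition}\label{growth}
The number of classes of tight settings with $\delta=d$ is $\exp(d\log d+O(d))$.
\end{proposition}

\begin{proof}
By \eqref{sum}, $k\leq|\alpha|\leq d-1$. If $m_v$ arrows leave $v$, then $m_v+\ell_v(\alpha_v-1)\leq\alpha_v+e_v^+$. With (T1) this gives $m_v-1\leq\alpha_ve_v^+-\ell_v$, and so $m\leq k-1+d$. There are at most $8^k$ oriented trees on $k$ vertices. There are at most $\binom{k^2+d}{d}\leq(3d+3)^d$ ways to add at most $d$ arrows to such a tree, and at most $2^d$ dimension vectors. This proves the upper bound.

For the lower bound, take $k=d-1$ vertices of dimension one, a fixed oriented Hamiltonian cycle, and any of the $(k-1)!$ oriented Hamiltonian cycles as a second set of arrows. The resulting setting is tight with $\delta=d$. If removing two vertices disconnects it, then they cut both cycles into paths on the same two sets of vertices. This happens for at most
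\[ 2k\sum_{j=1}^{k-3}j!\,(k-2-j)!=O((k-2)!) \]
choices. The other settings are $3$-connected, so their only nontrivial twist is reversal. Each class arises at most $2k\cdot2^k$ times, since such a quiver has at most $2^k$ oriented Hamiltonian cycles. So there are at least $(1-o(1))(k-1)!/(k2^{k+1})$ classes.
\end{proof}

\section{The main result}

\begin{proof}[Proof of Theorem~\ref{main}]
By \cite{LB} and Lemma~\ref{reduce}, a central singularity in dimension $d$ is smooth equivalent to the singularity of a tight setting with $\delta\leq d$. Conversely, a tight setting has simple representations by Proposition~\ref{ample}, and it is singular by Theorem~\ref{thmunique}. With all loops marked, it therefore occurs as a central singularity in dimension $\delta=1-\chi(\alpha,\alpha)-\ell$.

Lemma~\ref{twist} and Theorem~\ref{thmunique} prove (2). They also show that equivalent tight settings have the same $\delta$, which completes the proof of (1). Parts (3) and (4) are Propositions~\ref{low} and \ref{growth}.
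\end{proof}

\end{document}
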